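\documentclass[aps,prd,amsmath,amssymb]{revtex4}

\usepackage{bm}

\newcommand{\ord}{{\cal O}}
\newcommand{\f}[1]{{\bm{#1}}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\ea}{\end{eqnarray}}
\newcommand{\Tr}{{\rm Tr}}

\begin{document}

\title{Assisted Schwinger Mechanism from a Light-Front Perspective:\\
a Sharp Lower Bound on the Pair Yield}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adding a second field to a strong electric field is known to enhance
Schwinger pair creation in special configurations.
This article proves a lower bound on the yield for arbitrary space-time
dependent fields, to all orders and without a semiclassical approximation.
Among all longitudinal fields $E(t,z)$ with a given mean, the constant
field has the smallest rates of pair creation and of vacuum decay.
Transverse fields such as x-ray beams can cost at most a shift of the
electron mass.
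The proof combines the chiral anomaly with causality.
\end{abstract}

\maketitle

\section{Introduction}

A strong electric field can lift electrons out of the Dirac sea.
For a constant field $E$, the number of pairs per unit time and volume
is~\cite{Sauter,Heisenberg,Schwinger,Nikishov}
\bea
\label{rate}
\Gamma(E,m)=\frac{q^2E^2}{4\pi^3}
\exp\left\{-\pi\,\frac{m^2}{qE}\right\}
\,,
\ea
where $\hbar=c=1$ and $q>0$.
This rate is tiny below the critical field $E_S=m^2/q$.
Sch\"utzhold's overview~\cite{overview} describes a remedy modeled on
assisted tunneling in quantum optics: an additional x-ray beam reduces
the factor $\pi$ in the exponent to $\pi-2$~\cite{assisted,catalysis}.
But quantum optics also knows the opposite effect, in which a drive
switches tunneling off~\cite{Grossmann}.
So what can be said about a general added field, whose strength,
frequency and shape are unrestricted?
We shall answer this question at three levels:

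\vspace{0.5cm}
\begin{tabular}{|c|c|c|}
\hline
Added field & Guaranteed yield & Status \\
\hline
any $E_z(t,z)$ with zero mean & rate $\geq\Gamma(E,m)$ & sharp \\
plane wave $(E_X,\omega)$ & rate $\geq\Gamma(E,m_*)$, \
$m_*^2=m^2+q^2E_X^2/(2\omega^2)$ & all orders in $E_X$ \\
arbitrary $\f{E}$ and $\f{B}$ & inequality (\ref{main}) &
finite size and duration \\
\hline
\end{tabular}
\vspace{0.5cm}

In other words, the Schwinger formula is an exact minimum, and
longitudinal assistance never backfires.
Our result is a floor for the yield.
It does not determine how far above this floor a particular field lies.

\section{Schwinger Mechanism}

\subsection{Dirac Sea}

We consider the quantized Dirac field with mass $m>0$ in a classical
background.
The transverse coordinate $\f{r}=(x,y)$ lives in a periodic box of
area $\cal A$, while $z$ is unbounded.
The fields $\f{E}$ and $\f{B}$ are smooth with bounded derivatives,
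obey the homogeneous Maxwell equations, and vanish unless $0<t<T$.
Their sources are arbitrary.

Let $\cal H$ be the Hilbert space of solutions of the Dirac equation,
and let $P_\pm^{\rm in}$ and $P_\pm^{\rm out}$ project onto the
solutions with positive or negative energy before and after the pulse.
Pair creation is encoded in the operator
\bea
\hat n=P_-^{\rm in}P_+^{\rm out}P_-^{\rm in}
\,.
\ea
The mean number of pairs is $\Tr\,\hat n$, and the vacuum survives with
probability $\det(1-\hat n)$, see~\cite{Thaller}.
Both quantities are covered by
\bea
{\cal N}_F=\Tr\left\{\chi F(\hat n)\chi\right\}
\,,\qquad
F(n)=n\quad{\rm or}\quad F(n)=-\ln(1-n)
\,,
\ea
where $\chi$ restricts a solution at $t=0$ to the slice
$-\ell\leq z\leq0$.
Thus ${\cal N}_F$ is the contribution of that part of the sea which
starts in the slice.
It is additive over slices, and the sum over all slices is $\Tr\,F(\hat n)$.
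We set $F(n)=0$ for $n<0$, so that $F$ is convex and non-decreasing.

\subsection{Assisted Tunneling}

The value $\pi-2$ holds to lowest order in the x-ray
field~\cite{catalysis}.
Higher orders lower the exponent further, as found from perturbation
theory and numerical world-line instantons~\cite{plane-wave}.
Other space-time dependent profiles have been studied case by
case~\cite{Schneider,Aleksandrov,Marschall}.
On the other hand, suitably shaped pulses create no pairs at all at a
chosen momentum~\cite{Kim,Ahmadiniaz}.
A general lower bound must therefore survive destructive interference.

Some exact information exists for fields of a single variable.
For $E(t-z)$, the rate is given by the local value of
Eq.~(\ref{rate})~\cite{Tomaras,Hebenstreit,Ilderton}.
For $E(t)$ or $E(z)$, the Dirac equation is a Zakharov-Shabat system,
whose trace formula constrains the spectral average of the logarithm of
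the transmission probability~\cite{Zakharov,Faddeev}.
Exact Landau-Zener survival probabilities are of a similar
kind~\cite{Brundobler,Shytov,Wubs}.
These results are the closest precursors of ours, but they reduce the
problem to an ordinary differential equation.
To our knowledge, no comparable bound has been given for fields without
symmetry.

\subsection{Light Rays}

Let us introduce $u=t-z$ and $v=t+z$.
The light rays which leave our slice in the positive $z$ direction cross
the pulse within the diamond
\bea
{\cal D}:\quad 0\leq u\leq\ell\,,\quad -\ell\leq v\leq2T
\,.
\ea
Its entry face $v=-\ell$ lies before the pulse, and its exit face
$v=2T$ lies after it.
A test charge moving along such a ray gains the energy $w$ and
accumulates the transverse kick $\f{\kappa}$, where
\bea
w(u,\f{r})=q\int_0^Tdt\,E_z(t,z=t-u,\f{r})
\,,\qquad
\f{\kappa}(u,v,\f{r})=\frac q2\int_{-\ell}^vdv'\,
(\f{E}+\f{e}_z\times\f{B})_\perp
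\,.
\ea
With $\bar w(u)$ denoting the transverse average of $w$, we define
\bea
\nu=\frac1{2\pi}\int_0^\ell du\,\bar w=\frac{q\bar E\,\ell T}{2\pi}
\,.
\ea
Here $\bar E$ is the mean of $E_z$ over the region swept out by the
rays during the pulse.

The kick enters the transverse part of the Dirac Hamiltonian
\bea
M=\f{\alpha}_\perp\cdot(-i\f{\nabla}_\perp+\f{\kappa})+\beta m
\,,
\ea
which is Hermitian and anticommutes with $\alpha_z$.
We write $\mathfrak h$ for the space of square-integrable spinors
$\varphi(\f{r})$ with $\alpha_z\varphi=\varphi$.

Finally, we need a measure for the transverse variation of $w$.
Let $P_\pm$ project functions of $u\in\mathbb R$ onto the waves
$e^{-ipu}$ with $\pm p>0$.
We put $\vartheta=\int_0^udu'(w-\bar w)$ for $0\leq u\leq\ell$, and
continue it as a real function in any convenient way.
For a frequency margin $\Omega\geq0$, we then define the leakage
\bea
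\label{sigma}
\sigma=\sup_{\f{r}}
\left\|P_-\,e^{-i(\Omega u+\vartheta)}P_+\right\|
\,.
\ea
If $w$ does not depend on $\f{r}$, we may simply take $\Omega=\sigma=0$.

\subsection{Minimum Yield}

The following picture explains the result.
For massless particles, the field lifts $\nu$ right-moving modes out of
the sea, regardless of its shape.
This is the chiral anomaly~\cite{Nielsen,Ambjorn}.
A mass can undo the effect by turning right-movers into left-movers.
However, causality makes the transmission matrix of the right-movers
triangular.
Its determinant is then fixed by the diagonal, which does not feel the
longitudinal field.
It turns out that the product of all transmission probabilities is at
least $e^{-S}$, where $S$ is $m^2/2$ times the area of the diamond.
The best the mass can do is to spread this loss evenly over the $\nu$
modes, which gives
\bea
{\cal N}\gtrsim\nu\,e^{-S/\nu}
\,,\qquad
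\frac S\nu\approx\frac{m^2\ell T/2}{q\bar E\ell T/(2\pi)}
=\pi\,\frac{m^2}{q\bar E}
\,.
\ea
The precise statement is as follows.

{\em Let $\{\varphi\}$ be an orthonormal basis of smooth spinors in
$\mathfrak h$, let $0<\varepsilon\leq1/3$, and let $\Omega\geq0$ be such
that $\nu_0=\lfloor\nu-\Omega\ell/(2\pi)\rfloor\geq1$.
Then}
\bea
\label{main}
{\cal N}_F\geq\sum_{\varphi:\,d_\varphi>0}d_\varphi\,
F\left(e^{-S_\varphi/d_\varphi}-3\varepsilon-2\sigma\right)
\,,\qquad
S_\varphi=\frac14\int_{\cal D}du\,dv\,\|M\varphi\|^2
\,.
\ea
{\em The number of modes $d_\varphi$ differs from $\nu_0$ only by a
product of two logarithms,}
\bea
\label{count}
d_\varphi=\nu_0-2K_1K_2
\,,\qquad
K_1=\left\lceil\log_2\frac{4\Lambda}{\varepsilon^2}\right\rceil
\,,\qquad
K_2=\left\lceil\log_3\frac{2\sqrt{K_1}}{\varepsilon}\right\rceil
\,,
\ea
{\em where $\Lambda=\ell(2\sup|\bar w|+b)$ and
$b=\frac14(2T+\ell)\sup_{\cal D}\|M\varphi\|^2$.}

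Note that $\varepsilon$ can be made exponentially small at little cost.
This matters because $e^{-S_\varphi/d_\varphi}$ is itself exponentially
small for weak fields.
The next two Sections prove the inequality (\ref{main}).

\section{Causality}

\subsection{Light-Front Vacuum}

In terms of $\psi_\pm=\frac12(1\pm\alpha_z)\psi$, the Dirac equation reads
\bea
D_v\psi_+=-\frac i2M\psi_-
\,,\qquad
D_u\psi_-=-\frac i2M\psi_+
\,,
\ea
with $D_\mu=\partial_\mu+iqA_\mu$.
In $\cal D$, we choose the gauge with $A_v=0$ and with $A_\mu=0$ on the
entry face.
Integrating $\partial_vA_\mu=F_{v\mu}$ shows that $M$ has the form given
above, and that $qA_u=-w$ on the exit face.

We first recall that the free vacuum on a light front does not depend on
the mass~\cite{Leutwyler}.
On a plane of constant $v$, a free wave $e^{-i{\cal E}t+ik_zz}$ behaves
as $e^{-ipu}$ with $p=({\cal E}+k_z)/2$.
For fixed transverse momentum, $p$ has the sign of $\cal E$ and takes
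every non-zero value once.
For either spin, the weight of $\psi_+$ in a normalized spinor is
$p/{\cal E}$, which equals the Jacobian $dp/dk_z$.
By Plancherel's theorem, restricting $\psi_+$ to the plane is therefore
a unitary map onto $L^2(\mathbb R,\mathfrak h)$.
It turns the energy projectors into $P_\pm$.

Now let $R_{\rm in}$ and $R_{\rm out}$ restrict the component $\psi_+$
of a solution in $\cal H$ to the entry and exit faces.
On the entry face, the solution coincides with its free incoming wave.
After the pulse, the potential is a gradient plus a constant transverse
vector, and the latter merely shifts the transverse momenta.
On the exit face, the gradient is removed by the phase $e^{-i\theta}$ with
\bea
\theta(u,\f{r})=\int_0^udu'\,w(u',\f{r})
\,,
\ea
up to a factor which depends only on $\f{r}$ and so commutes with $P_\pm$.
It follows that $R_{\rm in}^\dagger$ and $R_{\rm out}^\dagger$ are
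isometries from $L^2([0,\ell],\mathfrak h)$ into $\cal H$, and that
\bea
\label{vacuum}
\|P_+^{\rm in}R_{\rm in}^\dagger G\|=\|P_+G\|
\,,\qquad
\|P_-^{\rm out}R_{\rm out}^\dagger G\|=\|P_-e^{-i\theta}G\|
\,.
\ea
Here and below, functions on $[0,\ell]$ are extended by zero.

\subsection{Crossing the Diamond}

For a smooth solution $\psi$ and any smooth spinor $\Xi$, the Dirac
equation gives
\bea
\label{Green}
\partial_v\langle\Xi_+,\psi_+\rangle+\partial_u\langle\Xi_-,\psi_-\rangle
=\langle\eta_+,\psi_+\rangle+\langle\eta_-,\psi_-\rangle
\,,
\ea
where the brackets include the integral over $\f{r}$ and
\bea
\eta_+=D_v\Xi_++\frac i2M\Xi_-
\,,\qquad
\eta_-=D_u\Xi_-+\frac i2M\Xi_+
\,.
\ea
For $\Xi=\psi$, this is current conservation.
In a triangle with two light-like sides and one side of constant $t$,
the flux through the former thus equals the norm on the latter.
Hence restrictions to light-like segments are bounded maps on $\cal H$,
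and the integrated forms of Eq.~(\ref{Green}) extend to all solutions.
The triangle below our slice also shows that $R_{\rm in}=R_{\rm in}\chi$.

Let us fix a normalized smooth spinor $\varphi$ and consider
\bea
\Psi=R_{\rm in}^\dagger(f\varphi)
\,,\qquad f\in L^2[0,\ell]
\,.
\ea
This solution satisfies $\chi\Psi=\Psi$, and its whole norm passes
through the entry face.
A large triangle with its tip at $(u,v)=(0,-\ell)$ then shows that
$\Psi_-=0$ on the side $u=0$ of the diamond.
Current conservation gives, for every $u\in[0,\ell]$,
\bea
\label{flux}
\int_0^udu'\,\|\Psi_+(u',2T)\|^2+\int_{-\ell}^{2T}dv\,\|\Psi_-(u,v)\|^2
=\int_0^udu'\,|f(u')|^2
\,.
\ea
We define the transmission operator by
$({\cal T}f)(u)=\langle\varphi,\Psi_+(u,2T)\rangle$.
By Eq.~(\ref{flux}), it is a contraction.
It is also causal: if $f$ vanishes on $[0,u]$, then so does ${\cal T}f$,
and $\Psi_-(u,v)=0$ for all $v$.

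Integrating the equation for $\Psi_+$ along a ray and using the
Cauchy-Schwarz inequality with Eq.~(\ref{flux}), we also find
\bea
\label{pointwise}
|({\cal T}f)(u)-f(u)|
=\frac12\left|\int_{-\ell}^{2T}dv\,\langle M\varphi,\Psi_-\rangle\right|
\leq\sqrt b\,\|f\|
\,.
\ea
In particular, ${\cal T}-1$ is a Hilbert-Schmidt operator, and hence
compact.

\subsection{Determinant}

We now show that any $d$ orthonormal functions $f_1,\dots,f_d$ obey
\bea
\label{mean}
\frac1d\sum_{a=1}^d\|{\cal T}f_a\|^2\geq e^{-S_\varphi/d}
\,.
\ea
To this end, we divide $[0,\ell]$ into cells $[u_j,u_{j+1}]$ of
width $h$.
Let $e_j$ be their normalized indicator functions, and let $Q$ project
onto the span of the $e_j$.
By causality, $Q{\cal T}Q$ is a triangular matrix, so we only need its
diagonal.

Take $f=e_j$ and integrate Eq.~(\ref{Green}) over
$[u_j,u_{j+1}]\times[-\ell,2T]$ with the test spinor
\bea
\Xi_+=\frac1{\sqrt h}\left[\varphi-\frac{u_{j+1}-u}4
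\int_v^{2T}dv'\,M^2\varphi\right]
\,,\qquad
\Xi_-=\frac i2\,\frac{u_{j+1}-u}{\sqrt h}\,M\varphi
\,.
\ea
Its residuals are
\bea
\eta_+=0
\,,\qquad
\eta_-=\frac i2\,\frac{u_{j+1}-u}{\sqrt h}
\left[D_u(M\varphi)-\frac14M\int_v^{2T}dv'\,M^2\varphi\right]
=\ord(\sqrt h)
\,,
\ea
uniformly in $\cal D$.
By Eq.~(\ref{flux}), the right-hand side of Eq.~(\ref{Green}) therefore
integrates to $\ord(h^{3/2})$.
The boundary terms at $u_j$ and $u_{j+1}$ vanish, because $\Psi_-=0$ on
the former side and $\Xi_-=0$ on the latter.
The terms from the exit and entry faces then give
\bea
\langle e_j,{\cal T}e_j\rangle
=1-\frac h8\int_{-\ell}^{2T}dv\,\|M(u_j,v)\varphi\|^2+\ord(h^{3/2})
\,.
\ea
Multiplying these $\ell/h$ numbers, we obtain
$|\det Q{\cal T}Q|^2\to e^{-S_\varphi}$ as $h\to0$.

No singular value of $Q{\cal T}Q$ exceeds one.
Thus the product of the $d$ smallest ones is at least the product of all
of them, which implies
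\bea
\det\langle Q{\cal T}Qf_a,Q{\cal T}Qf_b\rangle
\geq|\det Q{\cal T}Q|^2\,\det\langle Qf_a,Qf_b\rangle
\,.
\ea
Since $Q\to1$ strongly, the limit is
$\det\langle{\cal T}f_a,{\cal T}f_b\rangle\geq e^{-S_\varphi}$.
The inequality between the arithmetic and geometric means of the
eigenvalues of this matrix proves Eq.~(\ref{mean}).

\section{Chiral Anomaly}

\subsection{Counting Modes}

Next, we look for functions which enter the diamond with negative
frequency and whose transmitted parts leave it with positive frequency.
To this end, we split the exit phase according to
\bea
\label{split}
\theta=\theta_0+\Omega'u+\vartheta
\,,\qquad
\Omega'=\frac{2\pi(\nu-\nu_0)}\ell\geq\Omega
\,.
\ea
The function $\theta_0(u)$ runs from $\theta_0(0)=0$ to
$\theta_0(\ell)=2\pi\nu_0$, and it satisfies
$|\theta_0'|\leq2\sup|\bar w|$.
We put ${\cal T}_0=e^{-i\theta_0}{\cal T}$ on $[0,\ell]$ and extend this
operator by the identity outside.
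Up to a compact operator, ${\cal T}_0$ is then the multiplication by a
continuous phase factor with winding number $-\nu_0$.

The range of $P_-$ is the Hardy space of the upper half plane.
On this space, the Toeplitz operator of a continuous, nowhere vanishing
function on $\mathbb R\cup\{\infty\}$ is Fredholm, and its index is
minus the winding number.
This is the Gohberg-Krein theorem, see~\cite{Boettcher}.
Compact perturbations leave the index unchanged, so $P_-{\cal T}_0P_-$
has index $\nu_0$.
Consequently, the solutions of
\bea
\label{kernel}
P_+g=0
\,,\qquad
P_-{\cal T}_0\,g=0
\ea
form a space of dimension at least $\nu_0$.

\subsection{Localization}

These functions $g$ have tails $g_{\rm ext}$ outside $[0,\ell]$, where
${\cal T}_0$ does not describe the true dynamics.
We remove the tails by a multipole argument of the kind used
in~\cite{Greengard}.
The function $\rho=({\cal T}_0-1)g$ is supported in $[0,\ell]$ and obeys
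$\|\rho\|\leq2\|g\|$.
Equation (\ref{kernel}) gives $g=-P_-\rho$, and hence
\bea
\label{Cauchy}
|g(u)|=\frac1{2\pi}\left|\int_0^\ell du'\,\frac{\rho(u')}{u-u'}\right|
\quad{\rm for}\quad u\notin[0,\ell]
\,.
\ea

First, consider the two edge zones of width $\delta=2^{-K_1-1}\ell$ at
the ends of the interval.
There we have $|e^{-i\theta_0}-1|\leq2\delta\sup|\bar w|$.
Together with Eqs.~(\ref{pointwise}) and (\ref{count}), this gives
\bea
\label{edge}
\|\rho_{\rm edge}\|
\leq\left(2\delta\sup|\bar w|+\sqrt{2\delta b}\right)\|g\|
\leq\left(\frac{\varepsilon^2}8+\frac\varepsilon2\right)\|g\|
\,.
\ea
Since $\|P_-\|=1$, this also bounds the contribution of the edge zones
to $\|g_{\rm ext}\|$.

The rest of $[0,\ell]$ consists of the intervals
$[2^{-j-1}\ell,2^{-j}\ell]$ with $j=1,\dots,K_1$ and their mirror images.
Each of these intervals $J$ has the distance $|J|$ from the exterior.
On each of them, we demand that the moments of $\rho$ of orders
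$0,\dots,K_2-1$ vanish.
This amounts to $2K_1K_2$ linear conditions on $g$ and leaves at least
$d_\varphi$ dimensions.

Expanding around the center $u_J$ of $J$, we may then multiply the
kernel in Eq.~(\ref{Cauchy}) by $[(u'-u_J)/(u-u_J)]^{K_2}$ without
changing the integral over $J$.
The modulus of this factor is at most $3^{-K_2}$.
Moreover, the integral of ${\rm dist}(u,J)^{-2}$ over the exterior is at
most $2/|J|$.
The interval $J$ therefore contributes at most
$3^{-K_2}\sqrt2\,\|\rho_J\|/(2\pi)$ to $\|g_{\rm ext}\|$.
Summing over the $2K_1$ intervals with the Cauchy-Schwarz inequality and
adding Eq.~(\ref{edge}), we get
\bea
\|g_{\rm ext}\|
\leq\left(\frac{\varepsilon^2}8+\frac\varepsilon2
+\frac2\pi\sqrt{K_1}\,3^{-K_2}\right)\|g\|
\leq\varepsilon\|g\|
\,.
\ea

Finally, we cut off the tails by setting $f=g-g_{\rm ext}$.
This map is injective, and $\|f\|\geq\sqrt{1-\varepsilon^2}\,\|g\|$.
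From Eq.~(\ref{kernel}), we have $P_+f=-P_+g_{\rm ext}$ and
$P_-{\cal T}_0f=-P_-g_{\rm ext}$.
For $\varepsilon\leq1/3$, we thus obtain a $d_\varphi$-dimensional
subspace of $L^2[0,\ell]$ on which
\bea
\label{good}
\|P_+f\|+\|P_-{\cal T}_0f\|
\leq\sqrt2\,\|g_{\rm ext}\|
\leq\frac32\,\varepsilon\|f\|
\,.
\ea

\subsection{Pair Creation}

Let $f$ be a normalized function in this subspace and define
\bea
\Psi=R_{\rm in}^\dagger(f\varphi)
\,,\qquad
\Phi=R_{\rm out}^\dagger(\varphi\,{\cal T}f)
\,.
\ea
Then $\|\Psi\|=1$, $\|\Phi\|=\|{\cal T}f\|\leq1$ and
$\langle\Phi,\Psi\rangle=\|{\cal T}f\|^2$.
Equations (\ref{vacuum}), (\ref{split}) and (\ref{sigma}) yield
\bea
\|P_+^{\rm in}\Psi\|=\|P_+f\|
\,,\qquad
\|P_-^{\rm out}\Phi\|\leq\|P_-{\cal T}_0f\|+\sigma
\,,
\ea
where we have used that $e^{-i(\Omega'-\Omega)u}$ preserves positive
frequencies.
We now insert
$1=P_+^{\rm out}P_-^{\rm in}+P_+^{\rm out}P_+^{\rm in}+P_-^{\rm out}$
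into $\langle\Phi,\Psi\rangle$ and apply Eq.~(\ref{good}):
\bea
\|{\cal T}f\|^2
\leq\|{\cal T}f\|\sqrt{\langle\Psi,\hat n\Psi\rangle}
+\frac32\,\varepsilon+\sigma
\quad\leadsto\quad
\langle\Psi,\hat n\Psi\rangle\geq\|{\cal T}f\|^2-3\varepsilon-2\sigma
\,.
\ea
The last step uses $2xy\leq x^2+y^2$.

For an orthonormal basis $f_a$ of the subspace, Eq.~(\ref{mean}) and
Jensen's inequality give
\bea
\sum_a\langle\Psi_a,F(\hat n)\Psi_a\rangle
\geq d_\varphi\,F\left(\frac1{d_\varphi}
\sum_a\langle\Psi_a,\hat n\Psi_a\rangle\right)
\geq d_\varphi\,
F\left(e^{-S_\varphi/d_\varphi}-3\varepsilon-2\sigma\right)
\,.
\ea
The solutions $\Psi_a$ for all $a$ and all $\varphi$ are orthonormal and
lie in the range of $\chi$.
Since $F(\hat n)\geq0$, summing over $\varphi$ completes the proof of
the inequality (\ref{main}).

\section{Pair-Creation Rate}

\subsection{Long Pulses}

To obtain a rate, we let $T\to\infty$ at fixed $\ell$ and $\cal A$, with
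field strengths which stay bounded.
Denoting the average over $\cal D$ and $\f{r}$ by
$\langle\dots\rangle_{\cal D}$, we assume
\bea
\label{limits}
\bar E\to E>0
\,,\qquad
\langle\f{\kappa}\rangle_{\cal D}\to\f{\kappa}_0
\,,\qquad
\langle|\f{\kappa}-\f{\kappa}_0|^2\rangle_{\cal D}\to\Delta^2
\,,\qquad
\frac{\sup|w-\bar w|}T\to0
\,.
\ea
The last condition says that all rays with the same $u$ see the same
average field.
Then we have
\bea
\label{liminf}
\liminf_{T\to\infty}\frac{{\cal N}_F}{{\cal A}\ell T}
\geq\frac{qE}{\pi\cal A}\sum_{\f{k}}
F\left(\exp\left\{-\pi\,\frac{m_*^2+|\f{k}+\f{\kappa}_0|^2}{qE}
\right\}\right)
\,,\qquad m_*^2=m^2+\Delta^2
\,,
\ea
where $\f{k}$ runs over the transverse momenta of the box.

To derive this, we choose for $\varphi$ the plane waves
$e^{i\f{k}\cdot\f{r}}$ times two constant spinors.
The operator $M^2$ equals $m^2+(-i\f{\nabla}_\perp+\f{\kappa})^2$ plus a
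spin term proportional to the curl of $\f{\kappa}$.
This curl integrates to zero over the box, and so
\bea
S_\varphi=\frac{\ell(2T+\ell)}4
\left(m^2+\langle|\f{k}+\f{\kappa}|^2\rangle_{\cal D}\right)
\,.
\ea
Since $w$ and $\f{\kappa}$ are at most $\ord(T)$, we have
$\Lambda=\ord(T^3)$, and hence $K_1K_2=o(T)$ for fixed $\f{k}$ and
$\varepsilon$.

It remains to control the leakage.
We continue $\vartheta$ by constants and convolve $e^{-i\vartheta}$ with
a rapidly decreasing kernel of unit integral, scaled such that its
spectrum lies in $[-\Omega,\Omega]$.
The smoothed function does not contribute to Eq.~(\ref{sigma}).
The remainder gives $\sigma\leq C\sup|w-\bar w|/\Omega$ with a numerical
constant $C$.
The choice $\Omega^2=T\sup|w-\bar w|$ therefore ensures both $\sigma\to0$
and $\Omega/T\to0$.
Thus $d_\varphi/(\ell T)\to qE/(2\pi)$, and $S_\varphi/d_\varphi$ tends
to the exponent in Eq.~(\ref{liminf}).
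We apply the inequality (\ref{main}) to finitely many $\f{k}$, take
$T\to\infty$ and then $\varepsilon\to0$, and finally include all $\f{k}$.
This proves Eq.~(\ref{liminf}).

For a large box, the sum becomes a Gaussian integral.
The rates of pair creation and of vacuum decay are then bounded by
\bea
\label{both}
\Gamma_{\rm pairs}\geq\frac{q^2E^2}{4\pi^3}
\exp\left\{-\pi\,\frac{m_*^2}{qE}\right\}
\,,\qquad
\Gamma_{\rm decay}\geq\frac{q^2E^2}{4\pi^3}\sum_{j=1}^\infty\frac1{j^2}
\exp\left\{-j\pi\,\frac{m_*^2}{qE}\right\}
\,.
\ea

\subsection{Longitudinal Fields}

For $\f{E}=E(t,z)\f{e}_z$ and $\f{B}=0$, we have $\f{\kappa}=0$ and
$w=\bar w$.
Only the first condition in Eq.~(\ref{limits}) remains, and $m_*=m$.
The right-hand sides of Eq.~(\ref{both}) are now exactly the known rates
for a constant field~\cite{Schwinger,Nikishov,Gavrilov}.
Thus the bound is attained, including its prefactor:
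{\em among all longitudinal fields with a given mean, the constant field
minimizes both rates.}
The modulation may be much stronger than the mean field, it may change
the sign of the field, and its frequencies and wave numbers may lie far
above $m$.

We can say more if the ray average $w(u)/(qT)$ converges uniformly to a
continuous function $E_\infty(u)>0$.
Applying Eq.~(\ref{liminf}) to thin slices and adding the results gives
\bea
\label{rays}
\Gamma_{\rm pairs}\geq\frac1\ell\int_0^\ell du\,\Gamma(E_\infty(u),m)
\,.
\ea
Since $\Gamma$ is strictly convex in $E$, any non-constant $E_\infty$
guarantees a strict enhancement.
For fields depending only on $t-z$, the right-hand side is the exact
rate of~\cite{Tomaras,Ilderton}.
Equation (\ref{rays}) shows that no further longitudinal field with
vanishing ray averages can take this enhancement away.

\subsection{X-Ray Beams}

Let us return to the set-up of~\cite{overview,catalysis}, a constant
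field plus a plane wave of amplitude $E_X$ and frequency $\omega$.
We allow any linear polarization and any direction
$\f{e}_X\neq\f{e}_z$ compatible with the box.
By adding a multiple of the wave vector, we can arrange $a^0=a^z$ for
the polarization vector $a^\mu$, which implies $|\f{a}_\perp|=1$.
The wave is then described by
\bea
A^\mu_X=s(t)\,\frac{E_X}\omega\,a^\mu
\sin\left(\omega[t-\f{e}_X\cdot\f{x}]\right)
\,,
\ea
where the smooth switching function $s$ equals one except during a fixed
time at both ends of the pulse.
This potential has $A_v=0$ and vanishes on the entry and exit faces.
Hence it does not contribute to $w$, and the kick is
$\f{\kappa}=-q\f{A}_{X\perp}$.
As a result, Eq.~(\ref{both}) holds with
\bea
m_*^2=m^2+\frac{q^2E_X^2}{2\omega^2}
\,,
\ea
which is the familiar intensity-dependent mass.
At $\omega=2m$, the bound is $\Gamma(E,m)\exp\{-\pi E_X^2/(8EE_S)\}$.
For $E_X\leq E\leq E_S/10$, it lies within $4\%$ of the unassisted rate.
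For this particular beam, the rates predicted
in~\cite{catalysis,plane-wave} can be far larger than our bound.
What the bound adds is that it includes every order in $E_X$ and needs
no saddle-point approximation.

\subsection{How Long Is Long?}

One might worry that the limit $T\to\infty$ requires exponentially long
times.
Let us therefore insert numbers directly into the inequality
(\ref{main}).
We take a longitudinal field with $\pi E_S/\bar E=140$, corresponding to
the suppression $10^{-61}$ discussed in~\cite{overview}.
The field may be modulated in any way, subject to $|E_z|\leq10\bar E$.
We choose $T=2.6\times10^6/m$ (about one micrometer of light travel),
$\ell=10^4/m$ and $\varepsilon=10^{-64}$.
For $\f{k}=0$, this gives
\bea
\nu\approx9.3\times10^7
\,,\qquad
\Lambda<2.5\times10^{10}
\,,\qquad
K_1\leq462
\,,\qquad
K_2\leq138
\quad\leadsto\quad
\frac{S_\varphi}{d_\varphi}<140.47
\,.
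\ea
The guaranteed yield in this transverse mode is thus more than $60\%$ of
the constant-field value $\nu e^{-140}$, already for a pulse of a few
femtoseconds.

\subsection{So What?}

Coherent destruction of tunneling~\cite{Grossmann} has no counterpart in
the total Schwinger rate for longitudinal fields.
A shaped pulse can still empty selected momenta~\cite{Kim,Ahmadiniaz},
but the missing pairs must reappear elsewhere, up to the finite-size
corrections in Eq.~(\ref{main}).
The reason is that the number $\nu$ is topological, while the
determinant is insensitive to the longitudinal field.
Their ratio $S/\nu$ is the Schwinger exponent, obtained here without an
instanton or a solvable mode equation.
This also gives a check for numerical and semiclassical calculations:
a rate below Eq.~(\ref{both}), under the conditions (\ref{limits}),
signals an error.

\section{Conclusions and Outlook}

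We have derived a lower bound on pair creation and vacuum decay for
arbitrary space-time dependent fields of finite duration.
It depends only on the energy gain and the transverse kick along light
rays.
For long pulses, it reduces to the Schwinger formula with a shifted
mass, and for longitudinal fields it is sharp.

Several limitations remain.
We treated the field as classical and neglected back-reaction.
The bound is informative only if light rays gain net energy, so it
applies to the idealization of a long-lived directed field, but not to
a freely focused laser pulse as a whole.
Some correction for transverse fields is unavoidable, since a
perpendicular magnetic field lowers the rate, but we have not shown that
the shift $\Delta^2$ is optimal.
It would also be interesting to identify the excess above our bound
with photon absorption, which might lead to rigorous all-order values
for the enhanced exponents of~\cite{catalysis,plane-wave}.

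\end{document}
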